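\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the convergence to pushed wavefronts\\ in a monostable equation with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solar and Trofimchuk proved that a pushed front of the equation $u_t=u_{xx}-u+g(u(t-h,x))$ with monotone $g$ is stable, and that solutions with rapidly decaying initial data approach either one such front or a diverging pair of them. We prove all three statements by a single elementary argument. Its starting point is that the front minus a pure exponential generates a sub-solution with compactly supported positive part, which eventually fits below every non-zero solution. A heat kernel bound then shrinks the interval of possible phases geometrically. Limit sets, sliding arguments and two-front comparison functions are not needed.
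\end{abstract}

\section{Introduction and main results}

This note concerns the large time behavior of solutions to the problem
\begin{align}
u_t(t,x)&=u_{xx}(t,x)-u(t,x)+g(u(t-h,x)), && t>0,\ x\in\R, \label{e1}\\
u(s,x)&=w_0(s,x), && s\in[-h,0],\ x\in\R. \label{e2}
\end{align}
Here $h\ge0$, and $w_0$ is continuous and, uniformly in $s$, locally H\"older continuous in $x$. The birth function is subject to the following hypothesis.

\medskip
\noindent{\bf(H)} The map $g:\R_+\to\R_+$ is increasing and its only fixed points are $0$ and $\kappa>0$. It is $L$-Lipschitz on $[0,\kappa]$ and of class $C^1$ near $0$ and $\kappa$, with $g'(0)>1>g'(\kappa)$. Also, $g'(u)-g'(0)=O(u^{\alpha})$ as $u\to0^+$, for some $\alpha>0$.
\medskip

A wavefront is a solution $\phi(x+ct)$ with $\phi>0$, $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa$. The speeds of wavefronts fill a half-line $[c_*,\infty)$, $c_*>0$ \cite{TPT}. The front of minimal speed $c=c_*$ is called \emph{pushed} if $c_*$ exceeds the linearly determined speed, that is, if the convex function
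\[
\chi(\lambda)=\lambda^2-c\lambda-1+g'(0)e^{-\lambda ch}
\]
has two distinct positive zeros $\lambda_1<\lambda_2$. Throughout, we assume {\bf(H)} and fix a pushed front $\phi(x+ct)$. By \cite[Proposition 1 and Theorem 1.4]{TPT}, its profile satisfies
\begin{equation}\label{prof}
\phi'>0\ \text{ on }\R,\qquad \phi(z)=O(e^{\lambda_2z})\ \text{ as }z\to-\infty .
\end{equation}
This property of the profile is also the starting point of \cite{ST}. It is the only result about fronts that we quote. It is proved in \cite{TPT} for strictly increasing $g$; our own arguments need $g$ only to be non-decreasing.

We consider the following conditions on the initial datum, in which $A,B>0$, $\sigma\in(0,\kappa)$, $\mu>\lambda_1$ are constants and $s$ ranges over $[-h,0]$:
\begin{description}
\item[(IC1)] $0\le w_0(s,x)\le\kappa$ for $x\in\R$;
\item[(IC2)] $w_0(s,x)\le Ae^{\mu x}$ for $x\in\R$;
\item[(IC3)] $w_0(s,x)>\kappa-\sigma$ for $x\ge B$.
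\end{description}
Condition (IC1) is always in force. It guarantees a unique classical solution $u$ with values in $[0,\kappa]$, see \cite[Chapter 1]{AF}. Fix any $\lambda\in(\lambda_1,\lambda_2)$ with $\lambda\le\mu$ and put $\eta(z)=\min\{e^{\lambda z},1\}$. Our purpose is to give a short proof of the three main results of Solar and Trofimchuk \cite[Theorems 1.3--1.5]{ST}.

\begin{thm}\label{T1}
For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $w_0$ satisfies {\rm(IC1)} and $|w_0(s,x)-\phi(x+cs)|\le\delta\eta(x)$ on $[-h,0]\times\R$, then
\[
|u(t,x)-\phi(x+ct)|\le\varepsilon\,\eta(x+ct),\qquad t\ge0,\ x\in\R,
\]
and the conclusion of Theorem \ref{T2} holds.
\end{thm}

The weight in this conclusion travels with the front. This is the sense in which stability is established in \cite[Corollary 2.4]{ST}; with a weight at rest, small translates of $\phi$ would be counterexamples.

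\begin{thm}\label{T2}
If $w_0$ satisfies {\rm(IC1)--(IC3)}, then there is $s_0\in\R$ such that
\[
\lim_{t\to\infty}\ \sup_{x\in\R}\frac{|u(t,x)-\phi(x+ct+s_0)|}{\eta(x+ct)}=0 .
\]
\end{thm}

\begin{thm}\label{T3}
If $w_0\not\equiv0$ and both $w_0(s,x)$ and $w_0(s,-x)$ satisfy {\rm(IC1), (IC2)}, then there are $s_1,s_2\in\R$ such that, as $t\to\infty$,
\[
\sup_{x\le0}\frac{|u(t,x)-\phi(x+ct+s_1)|}{\eta(x+ct)}\to0,\qquad
\sup_{x\ge0}\frac{|u(t,x)-\phi(-x+ct+s_2)|}{\eta(-x+ct)}\to0 .
\]
\end{thm}

For $h=0$, results of this kind go back to Stokes \cite{Sto} and Rothe \cite{Ro}. Rothe adapted the comparison functions of Fife and McLeod \cite{FML} by adding to the front a decaying multiple of a truncated exponential such as $\eta$, and this device remains in use \cite{Ki}. In \cite{ST} it is combined with Schauder estimates, $\omega$-limit sets and the sliding method. The resulting sub-solution stays away from zero as $x\to+\infty$, so it cannot lie below a localized solution. For that reason Theorem \ref{T3} receives a separate proof in \cite{ST}. That proof requires a two-front sub-solution, built under an extra inequality between characteristic roots; an approximation of $g$ to remove this inequality; a stability lemma on a half-line; and a second sliding argument.

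We avoid all of this by not truncating the exponential. Theorems \ref{T2} and \ref{T3} both follow from the next estimate, which asks nothing of $w_0$ at $+\infty$ beyond (IC1).

\begin{thm}\label{T4}
If $w_0\not\equiv0$ satisfies {\rm(IC1), (IC2)}, then there are $s_0\in\R$ and $C,\nu>0$ such that, for all large $t$,
\[
|u(t,x)-\phi(x+ct+s_0)|\le Ce^{-\nu t}e^{\lambda(x+ct)},\qquad x\in\R .
\]
\end{thm}

The idea is as follows. A perturbation proportional to $e^{\lambda(x+ct)}$ decays wherever the difference quotients of $g$ do not exceed a certain number $p>g'(0)>1$. Far ahead of the front this holds because the perturbation is small. Far behind, the perturbation is arbitrarily large, but this does no harm: since $g(u)\ge u$ on $[0,\kappa]$, every chord of $g$ ending at $(\kappa,\kappa)$ has slope at most $1$. Hence $\phi(z)-qe^{\lambda z}$ generates a sub-solution for small $q>0$. As the front is pushed, this function is positive only on a bounded set.

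The remaining ingredients are borrowed. The time-dependent shift in Lemma \ref{L2} comes from \cite{FML,Ro,ST}, and Lemma \ref{L1} is a version of the hair-trigger effect of Aronson and Weinberger \cite{AW}. Exponential weights in front stability go back to Sattinger \cite{Sa}. Untruncated ones are basic to the variational theory for $h=0$ \cite{MN,OR}, and they were used for \eqref{e1} in \cite{ST2} under the condition $L=g'(0)$, which excludes pushed fronts. The alternative in Section \ref{S3} is the one behind the squeezing method of Chen \cite{Ch}, applied to bistable delayed equations by Smith and Zhao \cite{SZ}. We tune the constants so that one step is already a contraction, much as Hairer and Mattingly \cite{HM} do for Harris' theorem. Pushed fronts with delay were also studied by Wu, Niu and Hsu \cite{WNH}. We have not been able to consult that paper; as we recall it, it obtains exponential convergence by squeezing, so we claim no priority for the rate.

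Section \ref{S2} contains two comparison lemmas, and Section \ref{S3} deduces Theorem \ref{T4} from them. In Section \ref{S4} we return to the weight $\eta$ and obtain Theorems \ref{T1}--\ref{T3}.

\section{Proof of Theorem \ref{T4}: auxiliary results}\label{S2}

We write $z=x+ct$ and $\Pi_\tau=[\tau-h,\tau]\times\R$. Since $0\le u\le\kappa$, we may redefine $g$ to be $0$ on $(-\infty,0]$ and $\kappa$ on $[\kappa,\infty)$. Then $g$ is non-decreasing and $L$-Lipschitz on $\R$, and $g(v)\ge v$ for all $v\le\kappa$.

The profile is a bounded solution of $-\phi''+c\phi'+\phi=g(\phi(\cdot-ch))$. It is therefore the convolution of $g(\phi(\cdot-ch))\ge0$ with $\min\{e^{\zeta_-z},e^{\zeta_+z}\}/(\zeta_+-\zeta_-)$, where $\zeta_-<0<\zeta_+$ solve $\zeta^2-c\zeta-1=0$. This gives $\phi'\le\zeta_+\phi$. Since $0<\lambda<\lambda_2$, it follows from \eqref{prof} that
\begin{equation}\label{tail}
\phi(z)e^{-\lambda z}\to0\quad\text{and}\quad\phi'(z)e^{-\lambda z}\to0\qquad\text{as }z\to\pm\infty .
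\end{equation}

We recall the comparison principle for the operator $\mathcal Nv=v_t-v_{xx}+v-g(v(t-h,x))$. Let $\tau\ge0$, let $I$ be $\R$ or a compact interval, and let $v$ be a $C^{1,2}$ function on $[\tau-h,\infty)\times I$ that grows at most exponentially in $x$. Fix a sign. Suppose that $\pm\mathcal Nv\ge0$ for $t>\tau$, and that $f=\pm(v-u)$ is non-negative for $t\le\tau$ and for $x\in\partial I$. Then
\[
f\ge0\quad\text{and}\quad f_t-f_{xx}+f\ge0\qquad\text{for }t>\tau .
\]
For $h>0$ this follows from the monotonicity of $g$ and the maximum principle \cite[Chapter 3]{PW} on successive time intervals of length $h$; for $h=0$ it is classical. If $I=\R$, it follows in turn that
\begin{equation}\label{heat}
f(t,x)\ge\int_\R G(t-\tau,x-y)f(\tau,y)\,dy,\qquad G(t,x)=\frac{e^{-t-x^2/(4t)}}{\sqrt{4\pi t}} .
\end{equation}
Also, Duhamel's formula with the positive kernel $G$ shows that $u>0$ for $t>h$ whenever $w_0\not\equiv0$.

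\begin{lem}\label{L1}
For each $\ell\in(0,\kappa)$ there are $r,\rho>0$ with the following property. If $\tau\ge0$, $0<\epsilon\le\ell$ and $u\ge\epsilon$ on $[\tau-h,\tau]\times[y-r,y+r]$, then
\[
u(t,y)\ge\min\{\ell,\epsilon e^{\rho(t-\tau)}\},\qquad t\ge\tau .
\]
\end{lem}

\begin{proof}
By {\bf(H)}, $m=\inf_{0<v\le\ell}g(v)/v>1$. Take $k,\rho>0$ with $\rho+k^2+1\le me^{-\rho h}$, and put $r=\pi/(2k)$. The function
\[
v=\min\{\ell,\epsilon e^{\rho(t-\tau)}\}\cos k(x-y),\qquad |x-y|\le r,
\]
vanishes at $x=y\pm r$, is at most $\epsilon$ for $t\le\tau$, and satisfies $\mathcal Nv\le(\rho+k^2+1-me^{-\rho h})v\le0$. Comparing before and after the instant at which its amplitude reaches $\ell$, we get $v\le u$.
\end{proof}

\begin{corollary}\label{C1}
If $w_0\not\equiv0$, then $u(t,\cdot)\to\kappa$ uniformly on compact sets. Under {\rm(IC3)} the convergence is uniform on every half-line $[x_0,\infty)$.
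\end{corollary}

\begin{proof}
Fix $\ell\in(0,\kappa)$. As $u>0$ on $\Pi_{2h+1}$, Lemma \ref{L1} applies with $\tau=2h+1$ and the same $\epsilon$ for all $y$ in a compact set. Under (IC3) it also applies with $\tau=0$ and $\epsilon=\min\{\ell,\kappa-\sigma\}$ for all $y\ge B+r$.
\end{proof}

\begin{lem}\label{L2}
There are $\gamma>0$ and $K\ge1$, independent of $u$, such that the following holds for either choice of sign. If $\tau\ge0$, $a\in\R$, $0<q\le1/K$ and
\[
\pm\big(u-\phi(z+a)\big)\le qe^{\lambda(z+a)}\quad\text{on }\Pi_\tau,
\]
then, for $t>\tau$ and $x\in\R$,
\begin{equation}\label{key}
\pm\big(u-\phi(z+a\pm Kq)\big)\le qe^{-\gamma(t-\tau)}e^{\lambda(z+a)}-D^\pm(t,x),
\end{equation}
where, with $[\,\cdot\,]_+$ denoting the positive part,
\[
D^\pm(t,x)=\int_\R G(t-\tau,x-y)\big[\pm\big(\phi(y+c\tau+a)-u(\tau,y)\big)\big]_+dy\ \ge0 .
\]
\end{lem}

\begin{proof}
\underline{Step I: chords of $g$.} Since $\chi(\lambda)<0$, we can fix $\gamma\in(0,\lambda c)$ such that
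\[
p:=(1+c\lambda-\lambda^2-\gamma)e^{(\lambda c-\gamma)h}>g'(0)>1 .
\]
We claim that, for some $\delta>0$,
\begin{equation}\label{chord}
|g(U\pm Q)-g(U)|\le pQ\quad\text{if }\ U,Q\in[0,\delta],\ \text{ or if }\ U\in[\kappa-\delta,\kappa],\ Q\ge0 .
\end{equation}
Indeed, $g$ is $p$-Lipschitz on $(-\infty,2\delta_1]$ and on $[\kappa-2\delta_1,\infty)$ for some $\delta_1>0$. Put $\delta=\min\{1,p-1\}\delta_1$. The only case left is that of the minus sign with $U\ge\kappa-\delta$ and $Q>\delta_1$, and then
\[
0\le g(U)-g(U-Q)\le\kappa-(U-Q)\le\delta+Q\le pQ .
\]
Now choose $R>0$, and then $K\ge1$, so large that
\[
\phi(-R)\le\delta,\quad e^{\lambda(1-R)}\le\delta,\quad\phi(R-ch)\ge\kappa-\delta,\qquad
K\gamma e^{-\gamma h}\min_{[-R,R]}\phi'\ge Le^{\lambda(R+1)} .
\]

\noindent\underline{Step II: comparison functions.} For $t\ge\tau-h$ put
\[
\epsilon(t)=Kq\big(1-e^{-\gamma(t-\tau+h)}\big)\in[0,1],\qquad \xi=z+a\pm\epsilon(t),\qquad E=qe^{-\gamma(t-\tau)}e^{\lambda(z+a)},
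\]
and $v=\phi(\xi)\pm E$. Let $t>\tau$, and write $U=\phi(\xi-ch)$ and $Q=E(t-h,x)$. Then
\[
E_t-E_{xx}+E=pQ,\qquad Q\le E\le qe^{-\gamma(t-\tau)}e^{\lambda(\xi+1)} .
\]
As $\epsilon$ increases, $\pm v(t-h,x)\le\pm(U\pm Q)$. The profile equation and the monotonicity of $g$ therefore give
\[
\pm\mathcal Nv\ge\epsilon'(t)\phi'(\xi)+pQ-|g(U\pm Q)-g(U)| .
\]
For $|\xi|\ge R$ the right-hand side is non-negative by \eqref{chord}. For $|\xi|\le R$ it is non-negative because $\epsilon'(t)\phi'(\xi)\ge LQ$, by the choice of $K$.

By hypothesis, $f=\pm(v-u)\ge0$ on $\Pi_\tau$. Clearly $f\ge\pm(\phi(z+a)-u)$ as well. Hence \eqref{heat} yields $f\ge D^\pm$ for $t>\tau$, and \eqref{key} follows since $\epsilon\le Kq$.
\end{proof}

\section{Proof of Theorem \ref{T4}: main arguments}\label{S3}

\noindent\underline{Step I: trapping between two fronts.} We use Lemma \ref{L2} with $q=1/K$. By (IC1), (IC2) and $\lambda\le\mu$, we have $w_0\le\max\{A,\kappa\}e^{\lambda x}$. So the hypothesis of the lemma holds with the plus sign, $\tau=0$ and $a$ large.

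By \eqref{tail}, the function $\psi(y)=\phi(y)-qe^{\lambda y}$ is negative outside a compact interval, and $\max\psi<\kappa$. On $\Pi_\tau$ we have $x-ch\le z-c\tau\le x$. Corollary \ref{C1} thus gives $u\ge\psi(z-c\tau)$ on $\Pi_\tau$ for some large $\tau$. This is the hypothesis of the lemma with the minus sign and $a=-c\tau$.

Consequently there are $d_0\ge1$ and $C_0>0$ such that, for all large $t$ and all $x$,
\begin{equation}\label{trap}
\phi(z-d_0)-C_0e^{-\gamma t}e^{\lambda z}\le u\le\phi(z+d_0)+C_0e^{-\gamma t}e^{\lambda z} .
\end{equation}

\noindent\underline{Step II: constants.} Put $K_1=Ke^{2\lambda d_0}$, $T=h+\gamma^{-1}\ln4$, $m_0=\min_{|y|\le2d_0+1}\phi'(y)$ and
\[
\Gamma(z)=m_0\min\{G(t',z-y-ct'):\ T-h\le t'\le T,\ 0\le y\le1\} .
\]
The function $\Gamma$ is positive and continuous. By \eqref{tail}, there is therefore $N\ge1$ such that
\begin{equation}\label{split}
\phi'(z+a)\le N\Gamma(z)+\frac{e^{\lambda z}}{16K_1},\qquad z\in\R,\ |a|\le2d_0 .
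\end{equation}
Set $\theta=1/(4Nd_0)$ and $\beta=\theta/K_1$. We say that $P(\tau,b,d)$ holds if $d>0$, $|b|+2d\le2d_0$ and
\[
\phi(z+b-d)-\beta de^{\lambda z}\le u\le\phi(z+b+d)+\beta de^{\lambda z}\quad\text{on }\Pi_\tau .
\]
By \eqref{trap}, $P(\tau_0,0,d_0)$ holds for some large $\tau_0$.

\medskip
\noindent\underline{Step III: contraction.} \emph{We claim that $P(\tau,b,d)$ implies $P(\tau+T,b',d')$, where $d'=(1-\theta)d$ and $b'$ is one of the numbers $b\pm2\theta d$.}

First, $|b'|+2d'\le|b|+2d\le2d_0$. Next, apply Lemma \ref{L2} with $a=b\pm d$ and $q=\beta de^{-\lambda a}$. This is allowed since $Kq\le K_1\beta d=\theta d\le1$. On $\Pi_{\tau+T}$ we obtain
\begin{equation}\label{two}
\phi(z+b-d-\theta d)-\tfrac14\beta de^{\lambda z}+D^-\le u\le\phi(z+b+d+\theta d)+\tfrac14\beta de^{\lambda z}-D^+ .
\end{equation}
For $t=\tau$ and $0\le z\le1$, the sum of $\phi(z+b+d)-u$ and $u-\phi(z+b-d)$ is at least $2m_0d$. So one of these two functions has integral at least $m_0d$ over $0\le z\le1$. Accordingly, one of the inequalities $D^+\ge d\,\Gamma(z)$, $D^-\ge d\,\Gamma(z)$ holds on the whole of $\Pi_{\tau+T}$.

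In the first case, \eqref{split} gives
\[
\phi(z+b+d+\theta d)-\phi(z+b+d-3\theta d)\le4\theta d\Big(N\Gamma(z)+\frac{e^{\lambda z}}{16K_1}\Big)\le D^++\tfrac14\beta de^{\lambda z},
\]
so that \eqref{two} implies
\[
\phi(z+b-d-\theta d)-\tfrac12\beta de^{\lambda z}\le u\le\phi(z+b+d-3\theta d)+\tfrac12\beta de^{\lambda z} .
\]
Since $d/2\le d'$, this proves the claim with $b'=b-2\theta d$. In the second case the same computation raises the lower phase in \eqref{two} by $4\theta d$, and we take $b'=b+2\theta d$.

\medskip
\noindent\underline{Step IV: conclusion.} By induction, $P(\tau_n,b_n,d_n)$ holds with $\tau_n=\tau_0+nT$, $d_n=(1-\theta)^nd_0$ and $|b_{n+1}-b_n|=2\theta d_n$. Hence $b_n$ has a limit $s_0$, and $|b_n-s_0|\le2d_n$. For $t>\tau_n$, Lemma \ref{L2}, applied as in Step III, places $u$ between the two functions $\phi(z+b_n\pm2d_n)\pm\beta d_ne^{\lambda z}$. The front $\phi(z+s_0)$ lies between them too. Therefore
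\[
|u-\phi(z+s_0)|\le(4M+2\beta)\,d_ne^{\lambda z}\quad\text{for }t>\tau_n,\qquad M=\sup_{y\in\R,\ |a|\le2d_0}\phi'(y+a)e^{-\lambda y},
\]
and $M$ is finite by \eqref{tail}. This proves Theorem \ref{T4} with $\nu=-T^{-1}\ln(1-\theta)$. \qed

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{S4}

For $R>0$ and $z\le R$ we have $e^{\lambda z}\le e^{\lambda R}\eta(z)$, so the two weights are equivalent there. It remains to check that $u$ stays close to $\kappa$ once the front has passed.

\begin{lem}\label{L3}
Let $\ell$ and $r$ be as in Lemma \ref{L1}, and let $R>0$, $t_1\ge0$. If $u\ge\ell$ on the strip $\{t\ge t_1-h,\ |z-R|\le r+ch\}$, then $u(t,x)\ge\ell$ whenever $z\ge R$ and $x\le R-ct_1$.
\end{lem}

\begin{proof}
For such $(t,x)$ put $\tau=(R-x)/c\in[t_1,t]$. The rectangle $[\tau-h,\tau]\times[x-r,x+r]$ lies in the strip, so Lemma \ref{L1} applies with $\epsilon=\ell$.
\end{proof}

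\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Let $X=\R$ in the case of Theorem \ref{T2} and $X=(-\infty,0]$ in the case of Theorem \ref{T3}. Take $s_0$ from Theorem \ref{T4}. Given $\varepsilon\in(0,\kappa)$, put $\ell=\kappa-\varepsilon$ and choose $R>0$ with $\phi(R-r-ch+s_0)>\ell$.

By Theorem \ref{T4}, $|u-\phi(z+s_0)|\le\varepsilon\eta(z)$ for $z\le R$ and large $t$. By the same theorem, the hypothesis of Lemma \ref{L3} holds for some $t_1$. Thus, for large $t$, we have $u\ge\ell$ at all $x\in X$ with $z\ge R$: for $x\le R-ct_1$ by Lemma \ref{L3}, and for the other $x\in X$ by Corollary \ref{C1}. At these points $u$ and $\phi(z+s_0)$ both belong to $[\kappa-\varepsilon,\kappa]$, and $\eta(z)=1$. Hence, for large $t$,
\[
|u-\phi(z+s_0)|\le\varepsilon\eta(z),\qquad x\in X .
\]
This proves Theorem \ref{T2} and the first limit in Theorem \ref{T3}. The second limit is the first one for the solution $u(t,-x)$.
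\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $\varepsilon<\kappa$. Put $\ell=\kappa-\varepsilon$ and choose $R>0$ with $\phi(R-r-ch)>\ell$. For small $\delta$, Lemma \ref{L2} with $\tau=a=0$ and $q=\delta e^{\lambda ch}$, together with \eqref{tail}, gives
\[
|u-\phi(z)|\le C_1\delta e^{\lambda z},\qquad t\ge-h,\ x\in\R,
\]
where $C_1$ does not depend on $\delta$ or $w_0$. After decreasing $\delta$, this implies both the required bound for $z\le R$ and the hypothesis of Lemma \ref{L3} with $t_1=0$. We may also assume that $w_0\ge\phi(z)-\delta\ge\ell$ for $x\ge R-r$. Then $u\ge\ell$ whenever $t\ge0$ and $z\ge R$: for $x\le R$ by Lemma \ref{L3}, and for $x\ge R$ by Lemma \ref{L1} with $\tau=0$. This gives the required bound for $z\ge R$. Finally, $w_0$ satisfies (IC3), and (IC2) with $\mu=\lambda$, so Theorem \ref{T2} applies.
\end{proof}

\begin{remark}
The convergence in Theorems \ref{T2} and \ref{T3} is in fact exponential. Choose $\ell\in(0,\kappa)$ and $k,\omega\in(0,1)$ such that $\kappa-g(v)\le k(\kappa-v)$ on $[\ell,\kappa]$ and $\omega+ke^{\omega h}\le1$. Suppose that a solution satisfies $u\ge\ell$ on the box $[t_0-n-h,t_0]\times[x_0-n,x_0+n]$. There $\kappa-u$ is a sub-solution of $Y_t=Y_{xx}-Y+kY(t-h,x)$, while
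\[
\kappa e^{-\omega n}\big(e^{\omega(t_0-t)}+2\cosh\omega(x-x_0)\big)
\]
is a super-solution that exceeds $\kappa$ for $t\le t_0-n$ and for $|x-x_0|=n$. Hence $\kappa-u(t_0,x_0)\le3\kappa e^{-\omega n}$.

Now let $t_0$ be large, $x_0\in X$ and $c_1=\nu/(2\lambda)$. If $x_0+ct_0\le c_1t_0$, Theorem \ref{T4} bounds the error by $Ce^{-\nu t_0/2}\eta(x_0+ct_0)$. Otherwise take $n=\min\{c_1,c\}\,t_0/(2+2c)$. By Theorem \ref{T2} or \ref{T3}, both $u$ and $\phi(z+s_0)$ are at least $\ell$ on the box, so at $(t_0,x_0)$ they differ by at most $3\kappa e^{-\omega n}$.
\end{remark}

\end{document}
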